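\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,booktabs,array}
\usepackage[margin=25mm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{La}[Thm]{Lemma}
\newenvironment{Prf}[1][Proof]{\noindent\textbf{#1.}}{\hfill $\Box$ \medskip}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{Line-orbit distributions of all nets of conics in $\PG(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The line-orbit distribution of a net of conics in $\PG(2,q)$ records how many pencils of each projective type the net contains. Lavrauw, Popiel and Sheekey calculated it when $q$ is odd and the net contains a repeated line, and showed that it separates the orbits of such nets. We remove both hypotheses and calculate the distribution of every net over every finite field. If the discriminant cubic is non-singular, the distribution depends only on its numbers of rational points and rational inflexions, and we find all values that occur. We then decide exactly which nets are determined by their distribution. In particular, the distribution is a complete invariant if and only if $q=2$. Finally, we show that the arrangement of the pencil types within a net determines the net up to collineation, except for one pair of orbits when $q$ is odd.
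\end{abstract}

\maketitle

\section{Introduction}

The conics of $\PG(2,q)$ are the points of a projective space $\PG(5,q)$, whose lines and planes are the {\em pencils} and {\em nets} of conics. The group $K=\PGL(3,q)$ acts on this space, and two subspaces in the same orbit are called {\em equivalent}. There are $15$ orbits of lines. This is due to Dickson~\cite{Di} for $q$ odd (see also \cite{LaPo}), and to Alnajjarine, Lavrauw and Popiel~\cite{AlLaPo} for $q$ even. The {\em line-orbit distribution} of a net is the list of the numbers of its lines in these $15$ orbits.

The study of nets over finite fields goes back to Wilson~\cite{Wi} and Campbell~\cite{Ca}, and real and complex nets were classified by Wall~\cite{Wa}. Nets containing a repeated line are said to have {\em rank one}. For $q$ odd, Lavrauw, Popiel and Sheekey showed that they form $15$ orbits~\cite{LaPoSh1}. The same authors calculated the line-orbit distributions of these orbits and observed that no two are equal \cite[Theorem~1.1 and Corollary~1.2]{LaPoSh2}. For $q$ even, Alnajjarine and Lavrauw classified the nets with a base point~\cite{AlLa1} and the nets of rank one~\cite{AlLa2}.

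Nets of rank one make up only a proportion $O(1/q)$ of all nets. The purpose of this paper is to obtain the line-orbit distribution with no restriction on the net or on the field. The singular conics of a net $\pi$ are the zeros of a cubic form on $\pi$, and we call $\pi$ {\em smooth} if this form defines a non-singular curve. Let $\Pi(n,f)$ be the family of smooth nets for which the curve has $2n$ rational points and $f$ rational inflexions. Throughout, $p$ is the characteristic of $\bF_q$, and we put
\[
t=q+1-2n, \qquad d=4q-t^2 .
\]
We write distributions as formal sums of line orbits, whose names are explained in Section~\ref{s:prelim}.

\begin{Thm} \label{thm:dists}
Let $q$ be any prime power. A net in $\PG(2,q)$ that is not of rank one belongs to exactly one of the families in Table~\ref{t:main}. If $q$ is even, a net of rank one belongs to exactly one of the families in Table~\ref{t:even}. The line-orbit distributions are as shown in these tables, and every family other than $\Pi(n,f)$ is a single orbit. The family $\Pi(n,f)$ is non-empty if and only if $d\ge0$ and both of the following hold:
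\begin{itemize}
\item[(i)] $p\nmid t$; or $d=0$; or $t=0$ and $q$ is a non-square; or $t=0$ and $p\equiv3\pmod 4$.
\item[(ii)] $f=1$ and $3\nmid n$; or $f=0$ and $3\mid n$; or $f=3$, $3\mid n$ and $d\ne0$; or $f=9$, $9\mid n$ and $q\equiv1\pmod3$.
\end{itemize}
\end{Thm}

Together with \cite[Theorem~1.1]{LaPoSh2}, this covers all nets over all finite fields. We can therefore say precisely how far \cite[Corollary~1.2]{LaPoSh2} extends. A net is {\em determined} by its line-orbit distribution if every net with the same distribution is equivalent to it.

\begin{Thm} \label{thm:det}
A net $\pi$ in $\PG(2,q)$ is determined by its line-orbit distribution if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\pi$ is not smooth and, if $q$ is odd, $\pi$ contains a singular conic defined over $\bF_q$;
\item[(b)] $\pi\in\Pi(n,f)$ with $d\in\{4,7,8\}$;
\item[(c)] $\pi\in\Pi(n,9)$ with $d\in\{36,63,72\}$;
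\item[(d)] $\pi\in\Pi(n,f)$ with $d=0$, $p\in\{3,5\}$ and $f\neq0$.
\end{itemize}
\end{Thm}

\begin{Cor} \label{cor:complete}
The line-orbit distribution is a complete invariant of nets of conics in $\PG(2,q)$ if and only if $q=2$. For every $q>2$ there are inequivalent smooth nets with the same distribution.
\end{Cor}

The missing information is recovered if one records where the lines of each type lie. Call a collineation between two nets {\em type-preserving} if it maps every line to a line in the same $K$-orbit.

\begin{Thm} \label{thm:arr}
Let $\pi$ and $\pi'$ be nets in $\PG(2,q)$. If $q$ is odd, assume that $\pi$ contains a singular conic defined over $\bF_q$.
\begin{itemize}
\item[(i)] The nets lie in the same $\PGaL(3,q)$-orbit if and only if there is a type-preserving collineation $\pi\to\pi'$.
\item[(ii)] If $q\notin\{4,9\}$, the nets lie in the same $\PGL(3,q)$-orbit if and only if there is a type-preserving projectivity $\pi\to\pi'$. This is false for $q=4$ and for $q=9$.
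\end{itemize}
\end{Thm}

The assumption for $q$ odd excludes only the two orbits $\Pi_3^0$ and $\Theta_3$ of Table~\ref{t:main}. It is necessary, because all lines in these nets have the same type.

Theorem~\ref{thm:dists} is proved in Sections~\ref{s:dist} and~\ref{s:smooth}, and the other results in Section~\ref{s:complete}. We need normal forms for the non-smooth nets. These overlap with the classifications cited above, and in particular the existence of exactly $18$ orbits of rank one for $q$ even is the main result of \cite{AlLa2}. We include short derivations in the coordinates that we use. Smooth nets are handled by means of the classical Cayleyan curve and the results of Waterhouse~\cite{Wat} and Schoof~\cite{Sch} on elliptic curves.

\begin{table}[!t]
\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l>{\raggedright\arraybackslash}p{3.7cm}l>{\raggedright\arraybackslash}p{7.3cm}}
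\toprule
Family & Description & $(n_e,n_i)$ & Line-orbit distribution\\
\midrule
$\Pi(n,f)$ & smooth & $(n,n)$ &
$(n-f)o_{13,1}+n\,o_{13,2}+\frac{n^2-3n+2f}{6}o_{14,1}+\frac{n(n-1)}{2}o_{14,2}+n(q-n)o_{15,1}+n(q+1-n)o_{15,2}+f\,o_{16}+\big(q^2+q+1-2n(q+1)+\frac{4n^2-f}{3}\big)o_{17}$\\
$\Pi_1^+(f)$ & $\langle XZ+A,YZ+B,Q_+\rangle$ & $(q,0)$ &
$(2q-2-f)o_{13,1}+\frac{(q-1)(q-4)+2f}{6}o_{14,1}+\frac{q(q-1)}{2}o_{15,1}+(f+2)o_{16}+\frac{q^2+q+1-f}{3}o_{17}$\\
$\Pi_1^-(f)$ & $\langle XZ+A,YZ+B,Q_-\rangle$ & $(q+1,1)$ &
$(q+1-f)o_{13,1}+(q+1)o_{13,2}+\frac{(q+1)(q-2)+2f}{6}o_{14,1}+\frac{(q+1)(q-2)}{2}o_{15,1}+f\,o_{16}+\frac{q^2-q+1-f}{3}o_{17}$\\
$\Pi_2^+$ & $\langle XZ,YZ,Q_++Z^2\rangle$ & $(2q,0)$ &
$o_{12}+3(q-1)o_{13,1}+\frac{(q-1)(q-2)}{2}o_{14,1}+\frac{q(q-1)}{2}o_{15,1}+2o_{16}$\\
$\Pi_2^-$ & $\langle XZ,YZ,Q_-+Z^2\rangle$ & $(q+1,q+1)$ &
$o_{12}+(q+1)o_{13,2}+\frac{q(q+1)}{2}o_{14,2}+\frac{(q+1)(q-2)}{2}o_{15,1}$\\
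$\Pi_3^+$ & $\langle XZ,YZ,Q_+\rangle$ & $(3q,0)$ & $3o_{12}+3(q-1)o_{13,1}+(q-1)^2o_{14,1}$\\
$\Pi_3^-$ & $\langle XZ,YZ,Q_-\rangle$ & $(q+1,1)$ & $o_{12}+(q+1)o_{13,2}+(q^2-1)o_{15,1}$\\
$\Pi_3^0$ & $\langle L_1L_2,L_2L_3,L_3L_1\rangle$ & $(0,0)$ & $(q^2+q+1)o_{17}$\\
\midrule
$\Theta_1$ & $\langle X^2+\varepsilon Y^2,XY,XZ\rangle$ & $(\frac{3q+1}{2},\frac{q+1}{2})$ &
$o_{10}+o_{12}+\frac{q(q-1)}{2}o_{13,1}+\frac{q(q+1)}{2}o_{13,2}+(q-1)o_{16}$\\
$\Theta_2$ & $\langle X^2+\varepsilon Y^2,XY,$ $X^2-\varepsilon Y^2+Z^2\rangle$ & $(q+1,q+1)$ &
$o_{10}+\frac{q+1}{2}(o_{13,1}+o_{13,2})+\frac{q^2-1}{8}o_{14,1}+\frac{(q+1)(3q+1)}{8}o_{14,2}+\frac{(q+1)(q-3)}{4}o_{15,1}+\frac{q^2-1}{4}o_{15,2}$\\
$\Theta_3$ & $\langle L_1^2,L_2^2,L_3^2\rangle$ & $(0,0)$ & $(q^2+q+1)o_{17}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Nets not of rank one. The families $\Theta_j$ exist only for $q$ odd, and $\varepsilon$ is a non-square. Here $Q_+=XY$, $Q_-$ is an irreducible quadratic form in $X,Y$, and $L_1,L_2,L_3$ are independent linear forms over $\bF_{q^3}$, conjugate over $\bF_q$. In $\Pi_1^\pm(f)$, $A$ and $B$ are quadratic forms in $X,Y$ with $XB-YA$ coprime to $Q_\pm$, and $f$ is the number of rational inflexions of the discriminant cubic: $f\in\{0,3\}$ if $3\mid q\mp1$, and $f=1$ otherwise.}
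\label{t:main}
\end{table}

\begin{table}[!t]
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll>{\raggedright\arraybackslash}p{6.4cm}}
\toprule
 & Generators & $\Delta$ & Line-orbit distribution\\
\midrule
$\Lambda_1$ & $X^2,\ Y^2,\ Z^2$ & $0$ & $(q^2+q+1)\omega_2$\\
$\Lambda_2$ & $X^2,\ Y^2,\ XY$ & $0$ & $(q^2-1)\omega_1+\omega_2+(q+1)o_6$\\
$\Lambda_3$ & $X^2,\ Y^2,\ XY+Z^2$ & $\gamma^3$ & $\omega_2+(q^2+q)o_9$\\
$\Lambda_4$ & $X^2,\ Y^2,\ XZ$ & $\beta\gamma^2$ & $\omega_2+o_6+q^2o_{8,1}+(q-1)o_9$\\
$\Lambda_5$ & $X^2,\ Y^2,\ XZ+Z^2$ & $\beta\gamma^2$ & $\omega_1+\omega_2+\frac{q^2}{2}(o_{8,1}+o_{8,2})+(q-1)o_9$\\
$\Lambda_6$ & $XZ,\ YZ,\ Z^2$ & $0$ & $(q+1)o_6+q^2o_{12}$\\
$\Lambda_7$ & $XZ,\ YZ+X^2,\ Z^2$ & $\beta^3$ & $o_6+q\,o_9+q^2o_{16}$\\
$\Lambda_8$ & $XZ,\ YZ+Y^2,\ Z^2$ & $\alpha^2\beta$ & $\omega_1+o_6+(q-1)o_9+\frac{q^2}{2}(o_{13,1}+o_{13,2})$\\
$\Lambda_9$ & $XZ+X^2,\ YZ+Y^2,\ Z^2$ & $\alpha\beta(\alpha+\beta)$ & $3\omega_1+(q-2)o_9+\frac{q^2}{4}o_{14,1}+\frac{3q^2}{4}o_{14,2}$\\
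$\Lambda_{10}$ & $XZ+X^2,\ YZ+\varepsilon X^2+Y^2,\ Z^2$ & $\beta(\alpha^2+\alpha\beta+\varepsilon\beta^2)$ & $\omega_1+q\,o_9+\frac{q^2}{2}(o_{15,1}+o_{15,2})$\\
$\Lambda_{11}$ & $XZ+A,\ YZ+B,\ Z^2$ & $F(\beta,\alpha)$ & $(q+1)o_9+q^2o_{17}$\\
$\Lambda_{12}$ & $XY,\ XZ+Y^2,\ Z^2$ & $\beta^3+\alpha^2\gamma$ &
$q\,o_{8,1}+o_9+(q-1)o_{13,1}+\frac{(q-1)(q-2)}{6}o_{14,1}+\frac{q(q-1)}{2}o_{15,1}+o_{16}+\frac{q^2-1}{3}o_{17}$\\
$\Lambda_{13}$ & $XY,\ XZ+X^2+Y^2,\ Z^2$ & $\beta^3+\alpha^2\gamma$ &
$\frac q2(o_{8,1}+o_{8,2})+o_9+\frac{q-2}{2}o_{13,1}+\frac q2o_{13,2}+\frac{(q-2)(q-4)}{24}o_{14,1}+\frac{q(q-2)}{8}o_{14,2}+\frac{q(q-2)}{4}o_{15,1}+\frac{q^2}{4}o_{15,2}+o_{16}+\frac{q^2-1}{3}o_{17}$\\
$\Lambda_{14}$ & $XY+Y^2,\ XZ,\ Z^2$ & $\alpha(\beta^2+\alpha\gamma)$ & $o_6+q(o_{8,1}+o_{13,1})+\frac{q(q-1)}{2}(o_{14,1}+o_{15,1})$\\
$\Lambda_{15}$ & $XY+\varepsilon X^2+Y^2,\ XZ,\ Z^2$ & $\alpha(\beta^2+\alpha\gamma)$ & $o_6+q(o_{8,2}+o_{13,2})+\frac{q(q-1)}{2}(o_{14,2}+o_{15,1})$\\
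$\Lambda_{16}$ & $XY+Y^2,\ XZ+X^2,\ Z^2$ & $\alpha(\beta^2+\alpha\gamma)$ &
$\omega_1+\frac q2(o_{8,1}+o_{8,2}+o_{13,1}+o_{13,2})+\frac{q(q-2)}{8}o_{14,1}+\frac{q(3q-2)}{8}o_{14,2}+\frac{q(q-2)}{4}o_{15,1}+\frac{q^2}{4}o_{15,2}$\\
$\Lambda_{17}$ & $XY,\ XZ,\ Z^2$ & $\alpha^2\gamma$ & $o_6+q\,o_{8,1}+o_{12}+q(q-1)o_{13,1}+(q-1)o_{16}$\\
$\Lambda_{18}$ & $XY,\ XZ+X^2,\ Z^2$ & $\alpha^2\gamma$ & $\omega_1+q\,o_{8,1}+o_{12}+\frac{q(q-2)}{2}o_{13,1}+\frac{q^2}{2}o_{13,2}+(q-1)o_{16}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Nets of rank one, $q$ even. Here $\varepsilon$ has absolute trace $1$. In $\Lambda_{11}$, the forms $A,B\in\langle X^2,Y^2\rangle$ are such that $F=XB+YA$ is irreducible.}
\label{t:even}
\end{table}

\section{Preliminaries} \label{s:prelim}

Let $k$ be an algebraic closure of $\bF_q$. The word {\em rational} means defined over $\bF_q$, and points and lines are rational unless we say that we are working over $k$. Let $V$ be the space of linear forms in $X,Y,Z$, so that $\PG(5,q)=\PG(S^2V)$. The conic
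\[
Q=aX^2+bY^2+cZ^2+uYZ+vXZ+wXY
\]
is singular if and only if it lies on the cubic hypersurface $\cZ(\Delta)$, where
\begin{equation} \label{eq:disc}
\Delta(Q)=4abc+uvw-au^2-bv^2-cw^2 .
\end{equation}
This holds in every characteristic. For a net $\pi=\langle Q_1,Q_2,Q_3\rangle$, we give $\alpha Q_1+\beta Q_2+\gamma Q_3$ the coordinates $(\alpha,\beta,\gamma)$. The {\em discriminant cubic} $\cC$ of $\pi$ is defined by the restriction of $\Delta$ to $\pi$. If this restriction is zero, every point of $\pi$ counts as a singular point of $\cC$.

Repeated lines have {\em rank $1$}. Pairs of distinct lines have {\em rank $2$}, and the {\em vertex} of such a conic is the common point of its two lines. A rational point of rank $2$ is {\em exterior} if its two lines are rational, and {\em interior} if they are conjugate over $\bF_q$. For $q$ odd this agrees with the terminology of \cite{LaPoSh2}. We write $n_1$, $n_e$ and $n_i$ for the numbers of rank-$1$, exterior and interior points of a subspace. A {\em base point} of a subspace is a point common to all of its conics.

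The second part of the next lemma is the analogue for nets of a count made for pencils in~\cite{AlLaPo}.

\begin{La} \label{l:basic}
\begin{itemize}
\item[(i)] Over $k$, the hypersurface $\cZ(\Delta)$ is singular at the points of rank $1$. At a point of rank $2$ it is non-singular, and the tangent hyperplane consists of the conics through the vertex. Hence the singular points of $\cC$ are the points of rank $1$ in $\pi$ and the points of rank $2$ whose vertex is a base point of $\pi$.
\item[(ii)] A net with $m$ rational base points satisfies $n_e-n_i=mq$.
\end{itemize}
\end{La}

\begin{Prf}
By \eqref{eq:disc}, we have $\Delta(Z^2+sQ)\equiv0$ and $\Delta(XY+sQ)\equiv-cs$ modulo $s^2$. This gives (i). An exterior conic has $2q+1$ rational points, an interior conic has one, and every other conic has $q+1$. A rational point lies on $q+1$ conics of the net, or on all of them if it is a base point. Counting incidences gives
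\[
(q+1)(q^2+q+1)+q(n_e-n_i)=(q+1)(q^2+q+1)+mq^2,
\]
which is (ii).
\end{Prf}

We use the names of \cite{LaPoSh2} for the line orbits when $q$ is odd. Thirteen of these orbits have direct counterparts for $q$ even, to which we give the same names. The other two orbits for $q$ even are called $\omega_1$ and $\omega_2$. (In \cite{AlLa1,AlLa2,AlLaPo}, a linear system is represented by its annihilator in the dual space. Our lines are the solids of those papers, and we do not consider the dual count of webs containing a net.)

\begin{table}[!t]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
Type & Intersection & Type & Intersection\\
\midrule
$o_{8,1}$ & $2\mathsf r+\mathsf e$ & $o_{14,1}$ & $\mathsf e+\mathsf e'+\mathsf e''$\\
$o_{8,2}$ & $2\mathsf r+\mathsf i$ & $o_{14,2}$ & $\mathsf e+\mathsf i+\mathsf i'$\\
$o_9$ & $3\mathsf r$ & $o_{15,1}$ & $\mathsf e$\\
$o_{13,1}$ & $2\mathsf e+\mathsf e'$ & $o_{15,2}$ & $\mathsf i$\\
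$o_{13,2}$ & $2\mathsf i+\mathsf e$ & $o_{17}$ & none\\
$o_{16}$ & $3\mathsf e$ & & \\
\bottomrule
\end{tabular}
\qquad
\begin{tabular}{lll}
\toprule
Type & $(n_1,n_e,n_i)$ & $q$\\
\midrule
$o_6$ & $(1,q,0)$ & any\\
$o_{12}$ & $(0,q+1,0)$ & any\\
$o_5$ & $(2,\frac{q-1}2,\frac{q-1}2)$ & odd\\
$o_{10}$ & $(0,\frac{q+1}2,\frac{q+1}2)$ & odd\\
$\omega_1$ & $(1,\frac q2,\frac q2)$ & even\\
$\omega_2$ & $(q+1,0,0)$ & even\\
\bottomrule
\end{tabular}
\medskip
\caption{Line orbits. Left: lines not contained in $\cZ(\Delta)$, described by their rational intersection points with $\cZ(\Delta)$ and the multiplicities. The letters $\mathsf r$, $\mathsf e$, $\mathsf i$ denote rank-$1$, exterior and interior points. Right: lines contained in $\cZ(\Delta)$.}
\label{t:lines}
\end{table}

\begin{La} \label{l:lines}
The $K$-orbits of lines in $\PG(5,q)$ are the types described in Table~\ref{t:lines}.
\end{La}

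\begin{Prf}
For $q$ odd, this is read off from the representatives and point-orbit distributions in \cite[Tables~4 and~5]{LaPoSh2}. Let $q$ be even. We first show that every line $\ell$ has one of the listed types.

Suppose that $\ell\not\subset\cZ(\Delta)$. A multiple root of $\Delta$ on $\ell$ is unique, so it is rational. By Lemma~\ref{l:basic}(i), a root is simple if and only if it has rank $2$ and its vertex is not a base point of $\ell$. Three cases need an argument.
\begin{itemize}
\item Suppose that there are three simple rational roots. They are the pairs of opposite sides of the quadrangle of base points. The Frobenius map fixes each pair, so it acts on the quadrangle as the identity or as a double transposition. The type is accordingly $o_{14,1}$ or $o_{14,2}$.
\item Suppose that there is a double root of rank $2$. Its vertex is a rational non-singular point of the conic given by the simple root, so that conic is exterior.
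\item Suppose that there is a triple root of rank $2$, say $Q(X,Y)$. A second generator has the form $Z(vX+uY)+A(X,Y)$, and adding $sQ$ to it gives a conic with $\Delta=-(A+sQ)(u,-v)$. Thus $Q(u,-v)=0$ and $(u,v)\ne(0,0)$, so $Q$ is exterior.
\end{itemize}

Now suppose that $\ell\subset\cZ(\Delta)$. The points of rank $1$ form the plane $\langle X^2,Y^2,Z^2\rangle$. If $\ell$ misses this plane, then over $k$ the vertices of its conics are base points. They are pairwise distinct, since a pencil of binary quadratic forms contains a square. So the conics have a common component, and the type is $o_{12}$. Otherwise, write $\ell=\langle Z^2,Q\rangle$. If $Q$ has rank $1$, the type is $\omega_2$. If not, then $\Delta(Q+sZ^2)=sw^2$ forces $w=0$, so the vertex $(u,v,w)$ of $Q$ lies on $Z=0$. We may then take $Q=XZ+aX^2$, and the type is $o_6$ if $a=0$ and $\omega_1$ otherwise.

The types are $K$-invariant, and each of the $15$ types for $q$ even occurs in one of the nets $\Lambda_1,\dots,\Lambda_{11}$. (The calculation in Lemma~\ref{l:even} uses only the descriptions in Table~\ref{t:lines}.) There are exactly $15$ orbits of pencils by \cite{AlLaPo}, so each type is one orbit.
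\end{Prf}

We call the lines of types $o_{14,1}$, $o_{14,2}$, $o_{15,1}$, $o_{15,2}$ and $o_{17}$ {\em transversal}. Any other line of a net passes through a singular point of $\cC$ over $k$, or is the tangent at a non-singular rational point of $\cC$. The following lemma reduces our task to counting the non-transversal lines.

\begin{La} \label{l:count}
With sums taken over the $q^2+q+1$ lines $\ell$ of a net $\pi$, we have
\[
\sum_\ell\binom{n_e(\ell)}2=\binom{n_e(\pi)}2, \qquad \sum_\ell n_e(\ell)=(q+1)\,n_e(\pi),
\]
and likewise for $n_i$ and $n_1$. Given $n_e(\pi)$, $n_i(\pi)$ and the numbers of non-transversal lines of each type, these equations determine the numbers of transversal lines of each type.
\end{La}

\begin{Prf}
Two points lie on one line, and one point lies on $q+1$ lines. The first equation, for $n_e$ and for $n_i$, gives the numbers of lines of types $o_{14,1}$ and $o_{14,2}$. The second then gives those of types $o_{15,1}$ and $o_{15,2}$. The remaining lines have type $o_{17}$.
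\end{Prf}

\section{Line-orbit distributions} \label{s:dist}

In this section we establish the entries of Tables~\ref{t:main} and~\ref{t:even}. We begin by refining the usual count of chords and tangents of a cubic so as to distinguish exterior from interior points.

\begin{La} \label{l:irred}
Suppose that $\cC$ is absolutely irreducible, with $s\in\{0,1\}$ singular points. Suppose that $e$ of its non-singular rational points are exterior, $i$ are interior, and $f$ are inflexions. Then the lines of $\pi$ containing no singular point of $\cC$ comprise
\begin{itemize}
\item $e-f$ lines of type $o_{13,1}$, $i$ lines of type $o_{13,2}$ and $f$ lines of type $o_{16}$,
\item $\frac{e^2-3e+2f}{6}$ lines of type $o_{14,1}$ and $\frac{i(i-1)}2$ lines of type $o_{14,2}$,
\item $e(q+1-s)-\frac{e(e+1)+i(i+1)}2$ lines of type $o_{15,1}$ and $i(q+1-s-i)$ lines of type $o_{15,2}$,
\end{itemize}
and otherwise lines of type $o_{17}$.
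\end{La}

\begin{Prf}
A line through the singular point contains at most one other point of $\cC$, and is not tangent there. So all tangents at non-singular points, and all lines joining two such points, are among the lines being counted. Let $N_j$ be the number of counted lines of type $o_j$. By Table~\ref{t:lines}, rational inflexions are exterior and the tangents are as in the first item. Counting pairs of points gives $\binom e2=e-f+3N_{14,1}$ and $\binom i2=N_{14,2}$. Counting incidences gives
\begin{align*}
e(q+1-s)&=2(e-f)+i+f+3N_{14,1}+N_{14,2}+N_{15,1},\\
i(q+1-s)&=i+2N_{14,2}+N_{15,2}.
\end{align*}
Solving these equations proves the lemma.
\end{Prf}

\begin{La} \label{l:smooth}
Every smooth net belongs to a family $\Pi(n,f)$ with $n\ge1$, and has the line-orbit distribution given in Table~\ref{t:main}.
\end{La}

\begin{Prf}
Being singular at a base point imposes at most two linear conditions on the conics of a net, so some conic of the net is singular there. By Lemma~\ref{l:basic}(i), a smooth net therefore has no base points and no points of rank $1$. Lemma~\ref{l:basic}(ii) gives $n_e=n_i=n$, say, and $n\ge1$ by Hasse's bound. Now apply Lemma~\ref{l:irred} with $s=0$ and $e=i=n$.
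\end{Prf}

In the next proof we use the classification of absolutely irreducible nodal cubics over $\bF_q$ \cite[Chapter~11]{Hi}. Take the upper sign if the nodal tangents are rational, and the lower sign if they are not. If $3\nmid q\mp1$, there is one such cubic up to projectivity, and it has one rational inflexion. If $3\mid q\mp1$, there are two, with three and zero rational inflexions respectively.

\begin{La} \label{l:base}
The non-smooth nets with no point of rank $1$ over $k$ form the orbits $\Pi_1^\pm(f)$, $\Pi_2^\pm$, $\Pi_3^\pm$ and $\Pi_3^0$. Their line-orbit distributions are as in Table~\ref{t:main}.
\end{La}

\begin{Prf}
Let $\pi$ be such a net, and work first over $k$. Two conics of $\pi$ cannot have the same vertex, because their span would contain a square. Each base point is thus the vertex of exactly one conic, and the base points correspond bijectively to the singular points of $\cC$. Three base points on a line $L=0$ would force $\pi=LV$, which contains $L^2$. Four points, no three collinear, lie on only a pencil of conics. So $\pi$ has one, two or three base points.

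{\em One base point.} The base point is rational, and we take it to be $(0,0,1)$. Then we may write $\pi=\langle XZ+A,YZ+B,Q_\pm\rangle$, with $A,B$ quadratic forms in $X,Y$. Putting $F=XB-YA$, we find from \eqref{eq:disc} that $\cC$ is
\[
\gamma\,Q_\pm(\beta,-\alpha)+F(\beta,-\alpha)=0 .
\]
Its only singularity is a node, so it is absolutely irreducible, and $F$ is coprime to $Q_\pm$. Conversely, every binary cubic $F$ coprime to $Q_\pm$ arises from a net of this kind.

The form $F$ determines $(A,B)$ up to adding $(XL,YL)$ with $L\in\langle X,Y\rangle$, which is the effect of the substitution $Z\mapsto Z+L$. Changing the generators adds to $F$ an arbitrary linear form times $Q_\pm$. Scaling $Z$ scales $F$, and a substitution in $X,Y$ acts on $F$ by the same substitution, up to a scalar. These operations account for all projectivities between cubics of the displayed form. Hence the projective class of $\cC$ determines the orbit of $\pi$, and we obtain the orbits $\Pi_1^\pm(f)$.

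The cubic has $q\mp1$ non-singular rational points, and $n_e-n_i=q$. The node is exterior for the upper sign and interior for the lower sign. In both cases it follows that all non-singular rational points are exterior. The lines through the node contribute $(q-1)o_{13,1}+2o_{16}$ and $(q+1)o_{13,2}$ respectively. Lemma~\ref{l:irred}, with $(s,e,i)=(1,q\mp1,0)$, gives the rest.

{\em A pair of base points that is stable under Frobenius.} Take the pair to be $Z=Q_\pm=0$. Then $\pi\subset\langle XZ,YZ,Q_\pm,Z^2\rangle$ and $Z^2\notin\pi$. Adding multiples of $Z$ to $X$ and $Y$ gives $\pi=\langle XZ,YZ,Q_\pm+cZ^2\rangle$. We may take $c\in\{0,1\}$, because $Q_\pm$ is equivalent to each of its non-zero multiples. With $\delta\neq0$ the discriminant of $Q_\pm$, the cubic is
\[
\gamma\big(Q_\pm(\beta,-\alpha)+c\delta\gamma^2\big)=0,
\]
and the line $\gamma=0$ has type $o_{12}$. We find the non-transversal lines in each case, using Lemma~\ref{l:basic}(ii), and then apply Lemma~\ref{l:count}.
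\begin{itemize}
\item For $\Pi_2^+$ we have $m=2$, so all $2q$ rational points of $\cC$ are exterior. The second component is a non-singular conic meeting $\gamma=0$ in two rational points. Each of these lies on one line of type $o_{16}$ and $q-1$ lines of type $o_{13,1}$. The tangents at the other $q-1$ points of the conic have type $o_{13,1}$.
\item For $\Pi_2^-$ we have $m=0$, and the conic has no rational point on $\gamma=0$. Its $q+1$ points are therefore interior, and their tangents have type $o_{13,2}$.
\item For $\Pi_3^+$, the cubic is a triangle of lines of type $o_{12}$. Each vertex lies on $q-1$ lines of type $o_{13,1}$.
\item For $\Pi_3^-$, the only rational point of $\cC$ off $\gamma=0$ is the interior point $Q_-$. The $q+1$ lines through it have type $o_{13,2}$.
\end{itemize}

{\em Three base points permuted cyclically by Frobenius.} Here $\pi$ consists of all conics through the three points. Since $K$ is transitive on the points of $\PG(2,q^3)$ whose coordinates are independent over $\bF_q$, there is one orbit $\Pi_3^0$. The cubic is a triangle whose sides are permuted cyclically. It has no rational point, so every line has type $o_{17}$.
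\end{Prf}

\begin{La} \label{l:twist}
Nets that have a point of rank $1$ over $k$, but none over $\bF_q$, exist only for $q$ odd. They form the orbits $\Theta_1$, $\Theta_2$ and $\Theta_3$, whose line-orbit distributions are as in Table~\ref{t:main}.
\end{La}

\begin{Prf}
For $q$ even, the points of rank $1$ in a net form a rational subspace, so $q$ must be odd. Let $R$ be the set of points $L\in\PG(V\otimes k)$ with $L^2\in\pi$. If three of them were collinear, then $\pi$ would be equivalent to $\langle X^2,XY,Y^2\rangle$, which has rank one. The squares of four points, no three collinear, are independent. So $R$ is a conjugate pair or a conjugate triple. A triple gives the single orbit $\Theta_3$, and $\cC$ is again a triangle with no rational point.

For a pair we may take $R=\{X\pm\sqrt\varepsilon\,Y\}$. Then $\pi$ contains the line $\ell=\langle X^2+\varepsilon Y^2,XY\rangle$, of type $o_{10}$. The substitutions that multiply $X+\sqrt\varepsilon\,Y$ by an element of $\bF_{q^2}^*$ preserve $\ell$. They are transitive on the non-zero linear forms in $X,Y$, and on the non-zero multiples of $X^2-\varepsilon Y^2$. If a third generator involves $Z^2$, we complete the square and reduce it to $Z^2+c(X^2-\varepsilon Y^2)$. Here $c\ne0$, so we may take $c=1$, which gives $\Theta_2$. Otherwise the third generator still involves $Z$, and we reduce it to $XZ+cX^2$. Replacing $Z$ by $Z-cX$ gives $\Theta_1$.

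For $\Theta_1$, the cubic is $\alpha\gamma^2=0$. The double line is $\ell$, and $\alpha=0$ has type $o_{12}$. These lines meet in an exterior point, and the other $q-1$ lines through it have type $o_{16}$. Each of the remaining $\frac{q-1}2$ exterior and $\frac{q+1}2$ interior points of $\ell$ lies on $q$ lines of type $o_{13,1}$ or $o_{13,2}$ respectively.

For $\Theta_2$, the cubic is $\gamma(4\varepsilon(\alpha^2-\gamma^2)-\beta^2)=0$. It is the union of $\ell$ and a non-singular conic with no rational point on $\ell$. Since $m=0$, the conic has $\frac{q+1}2$ exterior and $\frac{q+1}2$ interior points. Its tangents contribute $\frac{q+1}2(o_{13,1}+o_{13,2})$, and Lemma~\ref{l:count} gives the transversal lines.
\end{Prf}

\begin{La} \label{l:even}
Let $q$ be even. Every net of rank one is equivalent to a net in Table~\ref{t:even}, each row of that table is one orbit, and the line-orbit distributions are as stated there.
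\end{La}

\begin{Prf}
Let $U=\pi\cap\langle X^2,Y^2,Z^2\rangle$. If $U$ is a plane, we have $\Lambda_1$. If $U$ is a line, take $U=\langle X^2,Y^2\rangle$ and a third generator $cZ^2+ZL+wXY$, with $L\in\langle X,Y\rangle$. When $L=0$, scaling gives $\Lambda_2$ or $\Lambda_3$. When $L\ne0$, take $L=X$ and remove the term $wXY$ by $Z\mapsto Z+wY$. Scaling then gives $\Lambda_4$ or $\Lambda_5$.

Now let $U=\langle Z^2\rangle$. The quotient of $S^2V$ by the squares is $\bigwedge^2V$, and every two-dimensional subspace of this has the form $L\wedge V$. We may assume that the image of $\pi$ has $L=Z$ or $L=X$.

If $L=Z$, then $\pi=\langle XZ+A,YZ+B,Z^2\rangle$ with $A,B\in\langle X^2,Y^2\rangle$. The map $(A,B)\mapsto F=XB+YA$ is a bijection onto the binary cubics, and $F$ transforms under substitutions in $X,Y$ and scalings of $Z$ as in Lemma~\ref{l:base}. Up to these operations a binary cubic is determined by its factorisation pattern. The six patterns, including $F=0$, give $\Lambda_6,\dots,\Lambda_{11}$.

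If $L=X$, then $\pi=\langle XY+a_1X^2+b_1Y^2,\ XZ+a_2X^2+b_2Y^2,\ Z^2\rangle$. The substitution $Y\mapsto Y+\lambda Z$ adds $\lambda(a_2,b_2)$ to $(a_1,b_1)$. The substitution $Y\mapsto Y+\mu X$ adds $(\mu+b_1\mu^2,b_2\mu^2)$ to $(a_1,a_2)$. If $b_2\ne0$ or $b_1=0$, we can make $a_1=b_1=0$ and scale so that $a_2,b_2\in\{0,1\}$. This gives $\Lambda_{12}$, $\Lambda_{13}$, $\Lambda_{17}$ or $\Lambda_{18}$. Otherwise $b_2=0$, and we scale so that $b_1=1$ and $a_2\in\{0,1\}$. If $a_2=0$ we can make $a_1\in\{0,\varepsilon\}$, which gives $\Lambda_{14}$ or $\Lambda_{15}$. If $a_2=1$ we can make $a_1=0$, which gives $\Lambda_{16}$.

We turn to the distributions. The third column of the table follows from \eqref{eq:disc}, and the type of each rational line in $\cC$ can be read from the generators.
\begin{itemize}
\item The cases $\Lambda_1$ and $\Lambda_6$ are immediate. In $\Lambda_2$, each line other than $U$ contains one square $L^2$. It has type $o_6$ if it is $\langle LX,LY\rangle$, and type $\omega_1$ otherwise.
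\item In $\Lambda_3$ and $\Lambda_7$, the cubic is a triple line, of type $\omega_2$ and $o_6$ respectively. Any other line has type $o_9$ or $o_{16}$, according to the rank of the point where it meets $\cC$.
\item In $\Lambda_4$, $\Lambda_5$, $\Lambda_8$, $\Lambda_{17}$ and $\Lambda_{18}$, the cubic consists of a double line and a simple line. Their types are $(\omega_2,o_6)$, $(\omega_2,\omega_1)$, $(\omega_1,o_6)$, $(o_6,o_{12})$ and $(\omega_1,o_{12})$ respectively. The other $q-1$ lines through their common point have type $o_9$ in the first three cases and $o_{16}$ in the last two. Each of the remaining $q^2$ lines joins a point of the double line to a point of the simple line, and Table~\ref{t:lines} gives its type.
\item In $\Lambda_9$, $\Lambda_{10}$ and $\Lambda_{11}$, the cubic consists of three distinct lines through $Z^2$. Respectively three, one and none of them are rational, and these have type $\omega_1$. The other lines through $Z^2$ have type $o_9$. The rest are transversal, so Lemma~\ref{l:count} applies.
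\item In $\Lambda_{12}$ and $\Lambda_{13}$, the cubic has a cusp at $Z^2$ and the unique inflexion $(1,0,0)$. We have $m=1$ and $m=0$, so $(e,i)=(q,0)$ and $(\frac q2,\frac q2)$ respectively. The lines through the cusp contribute $e\,o_{8,1}+i\,o_{8,2}+o_9$, and Lemma~\ref{l:irred} gives the rest.
\item In $\Lambda_{14}$, $\Lambda_{15}$ and $\Lambda_{16}$, the cubic is a non-singular conic together with its tangent at $Z^2$. The tangent has type $o_6$, $o_6$ and $\omega_1$, and $m=2$, $0$ and $0$. So the numbers $(e,i)$ of exterior and interior points on the conic are $(q,0)$, $(0,q)$ and $(\frac q2,\frac q2)$. The other non-transversal lines contribute $e(o_{8,1}+o_{13,1})+i(o_{8,2}+o_{13,2})$, and Lemma~\ref{l:count} applies.
\end{itemize}
This accounts for all rows.
\end{Prf}

\begin{La} \label{l:distinct}
For fixed $q$, distinct non-empty families in Tables~\ref{t:main} and~\ref{t:even} have distinct line-orbit distributions, except for the pair $\Pi_3^0$, $\Theta_3$.
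\end{La}

\begin{Prf}
By Lemma~\ref{l:count}, the distribution determines $n_1$, $n_e$ and $n_i$. The value of $n_1$ separates the two tables. In Table~\ref{t:main}, it suffices to compare $(n_e,n_i)$ and the coefficients of $o_{10}$, $o_{12}$ and $o_{16}$. In Table~\ref{t:even}, it suffices to compare the coefficients of $\omega_1$, $\omega_2$, $o_6$, $o_{8,1}$, $o_{8,2}$ and $o_{12}$.
\end{Prf}

The orbits $\Pi_3^0$ and $\Theta_3$ are different, since only the second has points of rank $1$ over $k$. To finish the proof of Theorem~\ref{thm:dists}, it remains to decide when $\Pi(n,f)$ is non-empty.

\section{Smooth nets} \label{s:smooth}

The lines that occur as components of conics of a smooth net form a cubic curve, the {\em Cayleyan} of the net. The resulting correspondence is classical over $\mathbb C$ \cite[Section~3.2]{Do}, and related parametrisations in characteristic other than $2$ and $3$ are given by Bhargava and Ho~\cite{BhHo}. We give a proof that is valid in all characteristics.

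An automorphism of a curve of genus one has no fixed point over $k$ if and only if it is a non-trivial translation. Fixed-point-free involutions are therefore translations by points of order $2$ of the Jacobian. For a plane cubic $\Gamma$, let $H_\Gamma$ denote the divisor class of a line section.

\begin{Pro} \label{p:cayley}
There is a $K$-equivariant bijection between smooth nets $\pi$ and pairs $(\Gamma,\sigma)$, where $\Gamma\subset\PG(V)$ is a non-singular cubic and $\sigma$ is a fixed-point-free involution of $\Gamma$, both defined over $\bF_q$. The map $\varphi:L\mapsto L\,\sigma(L)$ is an \'etale double cover $\Gamma\to\cC$. The exterior points of $\pi$ are the images of the rational points of $\Gamma$, and $\varphi_*H_\Gamma=H_{\cC}$.
\end{Pro}

\begin{Prf}
We give mutually inverse constructions over $k$. They commute with projectivities and with Frobenius, so they restrict to the required bijection.

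Consider the multiplication map $\PG(V)\times\PG(V)\to\cZ(\Delta)$. At $(X,Y)$, the image of its differential is spanned by $X^2,XZ,Y^2,YZ$ modulo $XY$, so the differential is injective. Hence the map is an \'etale double cover of the set of points of rank $2$.

Let $\pi$ be smooth. The preimage $\widetilde{\cC}$ of $\cC$ is then a non-singular curve. It is cut out by three bilinear equations, so it is connected, being a complete intersection of ample divisors. It therefore has genus one. The fibres of its first projection are, as schemes, linear subspaces, and $\widetilde{\cC}$ contains no line. So the projection is injective on points and on tangent vectors. It embeds $\widetilde{\cC}$ as a non-singular plane curve $\Gamma$ of genus one, that is, as a cubic. Interchanging the two factors gives $\sigma$. The net is recovered as the span of $\cC=\{L\,\sigma(L):L\in\Gamma\}$.

Conversely, let $(\Gamma,\sigma)$ be given. The map $L\mapsto L\,\sigma(L)$ factors through the genus-one curve $\Gamma/\sigma$, on which it is injective by unique factorisation. A hyperplane section pulls back to a divisor of degree $6$ on $\Gamma$, hence of degree $3$ on $\Gamma/\sigma$. By Riemann--Roch, the image spans at most a plane. The image is not a line, since a bijective morphism of non-singular projective curves is purely inseparable and preserves the genus. So the map is given by a complete linear system of degree $3$, and embeds $\Gamma/\sigma$ as a non-singular cubic in a plane $\pi$.

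This cubic lies in $\cZ(\Delta)$, so it is the discriminant cubic unless $\Delta$ vanishes on $\pi$. In that case $\pi$ has a base point $P$, by Lemma~\ref{l:basic}(i). Then $L$ or $\sigma(L)$ vanishes at $P$ for every $L\in\Gamma$. This is impossible, as at most three points of $\Gamma$ vanish at $P$. So $\pi$ is smooth. The irreducible curve $\widetilde{\cC}$ contains the graph of $\sigma$ and hence equals it. Thus the constructions are inverse to each other.

A rational conic of rank $2$ is exterior exactly when its factors are rational. Finally, fix a point $P$ of the original plane, and let $D$ be the section of $\Gamma$ by the line of forms vanishing at $P$. The conics through $P$ cut a divisor on $\cC$ whose pull-back is $D+\sigma D=\varphi^*\varphi_*D$. This divisor is therefore $\varphi_*D$.
\end{Prf}

We combine this with the description of plane cubics by elliptic curves used in \cite[Section~5]{Sch}.

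\begin{La} \label{l:triples}
The orbits of smooth nets correspond bijectively to the $\bF_q$-isomorphism classes of triples $(E,\tau,r)$, where $E$ is an elliptic curve over $\bF_q$, the point $\tau\in E(\bF_q)$ has order $2$, and $r\in E(\bF_q)/3E(\bF_q)$. The orbit lies in $\Pi(n,f)$, where $2n=|E(\bF_q)|$, and where $f=|E(\bF_q)[3]|$ if $r=0$ and $f=0$ otherwise.
\end{La}

\begin{Prf}
Choose a rational point $O$ on $\Gamma$ and put $E=(\Gamma,O)$. Then $\sigma$ is translation by some $\tau$, and $H_\Gamma$ contains a unique divisor $2(O)+(R)$, with $R$ rational. Changing $O$ changes $R$ by an arbitrary element of $3E(\bF_q)$. Let $r$ be the class of $R$. Every rational divisor of degree $3$ embeds $E$ as a plane cubic, and an isomorphism of plane cubics is induced by a projectivity exactly when it respects the classes of line sections. This gives the bijection.

Each of the $n$ exterior points has two rational preimages, so $|E(\bF_q)|=2n$. Take $\varphi(O)$ as the origin of $\cC$. Since $\varphi_*H_\Gamma=H_{\cC}$, the inflexions of $\cC$ are the solutions of $3P=\varphi(R)$. The isogeny $\varphi$ has degree $2$, so it induces isomorphisms on the rational $3$-torsion and on the groups of rational points modulo $3$. The formula for $f$ follows.
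\end{Prf}

We need the following results on elliptic curves over $\bF_q$ with $2n=q+1-t$ points, counted up to $\bF_q$-isomorphism. They go back to Deuring and Waterhouse~\cite{Wat}; see \cite[Proposition~3.7 and Section~4]{Sch}. Such curves exist only if $d\ge0$. We write $\cO(-D)$ for the imaginary quadratic order of discriminant $-D$, and $h$ for the class number.
\begin{itemize}
\item[(E1)] Suppose that $p\nmid t$ and $d>0$. The endomorphism rings that occur are the orders $\cO\supseteq\cO(-d)$, and each occurs for exactly $h(\cO)$ curves. For a prime $l$, we have $|E(\bF_q)[l]|=l^2$ if and only if $l\mid q-1$, $l^2\mid 2n$ and $\mathrm{End}(E)\supseteq\cO(-d/l^2)$. The two divisibility conditions imply that $-d/l^2$ is a discriminant.
\item[(E2)] Suppose that $p\mid t$, so that $q$ is odd and $t$ is even. Curves exist only if $t=0$ or $d=0$. For $t=0$, their number is $\sum_{\cO\supseteq\cO(-4p)}h(\cO)$ if $q$ is a non-square, and $1-\big(\frac{-4}p\big)$ if $q$ is a square.
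\item[(E3)] For $d=0$, the number of curves is $\frac1{12}\big(p+6-4\big(\frac{-3}p\big)-3\big(\frac{-4}p\big)\big)\ge1$. They are supersingular, their Frobenius endomorphism is the integer $t/2$, and $E(\bF_q)$ is a product of two cyclic groups of order $\sqrt{2n}$.
\end{itemize}
We also use two elementary facts about class numbers. If $4\mid D$, then $h(\cO(-D))=1$ exactly when $D\in\{4,8,12,16,28\}$ \cite[Theorem~2.18]{Cox}. If $D\equiv7\pmod8$, then $h(\cO(-D))=1$ exactly when $D=7$, since for $D>7$ the form $2x^2+xy+\frac{D+1}8y^2$ is reduced, primitive and non-principal.

\begin{La} \label{l:exist}
The family $\Pi(n,f)$ is non-empty precisely under the conditions of Theorem~\ref{thm:dists}.
\end{La}

\begin{Prf}
By (E1)--(E3), a curve with $2n$ points exists exactly when $d\ge0$ and (i) holds. Every such curve has a rational point of order $2$. By Lemma~\ref{l:triples}, if $3\nmid n$ then $f=1$. If $3\mid n$, the possible values of $f$ are $0$ and the possible orders of $E(\bF_q)[3]$.

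Suppose that $3\mid n$. Order $9$ requires $9\mid n$ and, by the Weil pairing, $q\equiv1\pmod3$. If $d=0$, the order is $9$ by (E3). If $t=0$, then $q\equiv-1\pmod3$, so the order is $3$. If $p\nmid t$, then by (E1) the curves with endomorphism ring $\cO(-d)$ give order $3$. When also $9\mid n$ and $q\equiv1\pmod3$, those with endomorphism ring $\cO(-d/9)$ give order $9$.
\end{Prf}

This completes the proof of Theorem~\ref{thm:dists}.

\begin{La} \label{l:single}
A non-empty family $\Pi(n,f)$ is a single orbit precisely in cases {\rm(b)}, {\rm(c)} and {\rm(d)} of Theorem~\ref{thm:det}.
\end{La}

\begin{Prf}
Say that a curve $E$ {\em contributes} if some triple $(E,\tau,r)$ gives an orbit in $\Pi(n,f)$.

Suppose that $p\nmid t$. Put $D=d/9$ if $f=9$, and $D=d$ otherwise. As in the preceding proof, every curve with endomorphism ring $\cO(-D)$ contributes. So a single orbit requires $h(\cO(-D))=1$. For $q$ even, $D\equiv7\pmod8$ and hence $D=7$. For $q$ odd, $4\mid D$ and hence $D\in\{4,8,12,16,28\}$. If $D\in\{12,16,28\}$, then (E1) shows that a curve with endomorphism ring $\cO(-D/4)$ also contributes. Thus $D\in\{4,7,8\}$.

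Conversely, for these three values $\cO(-D)$ is maximal and has class number $1$, so exactly one curve contributes. It has only one rational point of order $2$. This is automatic for $q$ even, and follows from (E1) for $q$ odd because $-d/4$ is not a discriminant. If $f\ne0$, then $r=0$. If $f=0$, then $E(\bF_q)/3E(\bF_q)$ has order $3$, and the automorphism $-1$ interchanges its non-zero elements. So there is one orbit.

Suppose that $t=0$ and $q$ is odd. Then $d=4q\ge12$ and $f\ne9$, so none of (b)--(d) holds. No curve has $|E(\bF_q)[3]|=9$, so every curve contributes. There are at least two curves by (E2). Indeed, if $q$ is a square their number is $2$. If $q$ is a non-square, the sum in (E2) has two terms when $p\equiv3\pmod4$, and $h(\cO(-4p))\ge2$ when $p\equiv1\pmod4$.

Finally, suppose that $d=0$. By (E3) every curve contributes, and all its automorphisms and points of order $2$ are rational. There is only one curve exactly when $p\in\{3,5,7,13\}$. In odd characteristic, the automorphism group of an elliptic curve over $k$ is transitive on the points of order $2$ if and only if $j=0$. This invariant is supersingular for $p=3,5$ and ordinary for $p=7,13$. So there is a single pair $(E,\tau)$ exactly when $p\in\{3,5\}$. If also $f\ne0$, there is a single triple. If $f=0$, then $p=5$, because $3\nmid n$ when $p=3$. In that case $\mathrm{Aut}(E,\tau)=\{\pm1\}$ has four orbits on the eight non-zero values of $r$.
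\end{Prf}

\section{Complete invariants} \label{s:complete}

\begin{Prf}[Proof of Theorem~\ref{thm:det}]
The distribution shows whether a net has rank one. For $q$ odd, nets of rank one with the same distribution are equivalent by \cite[Corollary~1.2]{LaPoSh2}. All other cases follow from Theorem~\ref{thm:dists} and Lemmas~\ref{l:distinct} and~\ref{l:single}, because $\Pi_3^0$ and $\Theta_3$ are the only families with no rational singular conic.
\end{Prf}

\begin{Prf}[Proof of Corollary~\ref{cor:complete}]
For $q=2$, every smooth net has $t=\pm1$ and $d=7$, so every net satisfies (a) or (b). For $q>2$, take $t=1$ if $q$ is even, $t=0$ if $q=3$, and $t=2$ otherwise. Take $f=0$ if $3\mid n$, and $f=1$ otherwise. Then $\Pi(n,f)$ is non-empty and $d\ge12$, so it contains at least two orbits.
\end{Prf}

We now prove Theorem~\ref{thm:arr}. The first step is to recover a smooth net from its discriminant cubic and its exterior points.

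\begin{La} \label{l:recover}
Let $\pi$ and $\pi'$ be smooth nets. Suppose that a projectivity $\pi\to\pi'$ maps the curve $\cC$ onto $\cC'$, and the exterior points of $\pi$ onto those of $\pi'$. Then $\pi$ and $\pi'$ are equivalent.
\end{La}

\begin{Prf}
Identify $\cC'$ with $\cC$, and let $\Gamma,\Gamma'$ be its two double covers from Proposition~\ref{p:cayley}. Then $T=(\Gamma\times_{\cC}\Gamma')/(\sigma,\sigma')$ is an \'etale double cover of $\cC$. Its fibre over a point consists of the two bijections between the fibres of $\Gamma$ and $\Gamma'$. Over a rational point, Frobenius acts trivially on both of these fibres or non-trivially on both. So it acts trivially on the fibre of $T$, and $T$ has $4n$ rational points.

If $T$ were connected over $k$, it would be an elliptic curve isogenous to $\cC$, and would have $2n$ rational points. So $T$ is a union of two copies of $\cC$. Each contains a rational point and is therefore defined over $\bF_q$. Hence $\Gamma$ and $\Gamma'$ are isomorphic over $\bF_q$ as covers of $\cC$. We identify them, so that $\sigma=\sigma'$.

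We have $\varphi_*(H_\Gamma-H_{\Gamma'})=0$, so $H_\Gamma-H_{\Gamma'}\in\{0,\tau\}$ in the Jacobian. Also $\sigma_*H_\Gamma=H_\Gamma+3\tau=H_\Gamma+\tau$. Thus the identity or $\sigma$ carries $H_\Gamma$ to $H_{\Gamma'}$. This map commutes with $\sigma$ and is induced by an element of $K$. Proposition~\ref{p:cayley} now gives the result.
\end{Prf}

B\'ezout's theorem will recover $\cC$ from the line types unless $\cC$ has very few points. The next two lemmas prepare for those cases.

\begin{La} \label{l:conj}
If $(q,n,f)$ is $(4,2,1)$, $(4,3,0)$ or $(9,3,0)$, then $\Pi(n,f)$ consists of two $K$-orbits, which are interchanged by the non-trivial automorphism of $\bF_q$.
\end{La}

\begin{Prf}
Here $(t,d)=(1,15)$, $(-1,15)$ and $(4,20)$ respectively. The order $\cO(-d)$ is maximal and has class number $2$, so there are two curves. Each has a unique $\tau$, and a unique admissible $r$ up to sign. So there are two orbits. Ordinary curves in characteristic $2$ or $3$ have only quadratic twists. If the $j$-invariant lay in $\bF_p$, we would therefore have $t=\pm(s^2-2p)$, with $s$ the trace of an ordinary curve over $\bF_p$. This gives $t=\pm3$ for $q=4$, and $t\in\{\pm2,\pm5\}$ for $q=9$. Hence $j\notin\bF_p$, and the two curves are conjugate.
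\end{Prf}

Put $W=\{(1+a)(1+b)(1+c): a,b,c\in\bF_q,\ abc=1\}$. This set is invariant under the automorphisms of $\bF_q$.

\begin{La} \label{l:six}
A net in $\Pi(3,0)$ has coordinates in which the interior points are the vertices of the coordinate triangle and the exterior points are $(0,1,1)$, $(1,0,1)$ and $(\lambda,1,0)$, with $\lambda\ne0$. In any such coordinates, $\cC$ is
\begin{equation} \label{eq:six}
(\beta-\gamma)(\gamma-\alpha)(\alpha-\lambda\beta)+\mu\,\alpha\beta\gamma=0,
\end{equation}
where either $\mu=1$ and $\lambda\notin W$, or $\mu=-\lambda$ and $\lambda^{-1}\notin W$.
\end{La}

\begin{Prf}
By Table~\ref{t:lines}, the three interior points form a triangle with one exterior point on each side. This gives the coordinates. The tangent at a vertex has type $o_{13,2}$ and is not a side, so it contains the exterior point on the opposite side. The restriction of the cubic form to each side is now known up to a scalar, and the tangents at the vertices fix the ratios of these scalars. Hence $\cC$ has the form \eqref{eq:six}.

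The tangent at $(0,1,1)$ is $\mu\alpha=\lambda(\beta-\gamma)$. Since $f=0$, it contains another exterior point, so $\mu=1$ or $\mu=-\lambda$. The points off the triangle correspond to the triples $(x,y,z)=(\gamma/\beta,\alpha/\gamma,\lambda\beta/\alpha)$ with $xyz=\lambda$, and \eqref{eq:six} becomes $(1-x)(1-y)(1-z)=-\mu$. If $\lambda\in W$, then a triple $(1+a,1+b,1+c)$ is a solution for $\mu=1$. If $\lambda^{-1}\in W$, then a triple $\big(\frac1{1+a},\frac1{1+b},\frac1{1+c}\big)$ is a solution for $\mu=-\lambda$. But all six rational points of $\cC$ lie on the triangle.
\end{Prf}

\begin{Pro} \label{p:arr}
Let $\pi$ and $\pi'$ be as in Theorem~\ref{thm:arr}, and suppose that there is a type-preserving projectivity $\pi\to\pi'$. Then either the nets are equivalent, or both belong to one of the three families in Lemma~\ref{l:conj}.
\end{Pro}

\begin{Prf}
The nets have the same distribution. By Theorem~\ref{thm:det} and Lemma~\ref{l:distinct}, we may assume that both lie in a family $\Pi(n,f)$ that is not covered by (b)--(d) or by Lemma~\ref{l:conj}. Identify the two planes by the projectivity.

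The sum of $n_e(\ell)$ over the lines through a point is $n+q$ if the point is exterior, and $n$ otherwise. The same holds for $n_i$ and interior points. So the nets have the same exterior points and the same interior points. The tangent at an interior point is the only line of type $o_{13,2}$ through it, and the rational inflexional tangents are the lines of type $o_{16}$. Hence $\cC$ and $\cC'$ meet with multiplicity at least $2$ at each interior point and at least $3$ at each rational inflexion. The total is at least $3n+2f$.

If $3n+2f>9$, then $\cC=\cC'$ by B\'ezout's theorem, and Lemma~\ref{l:recover} applies. Otherwise $(n,f)$ is $(1,1)$, $(2,1)$ or $(3,0)$. For $n=1$, the condition $d\ge0$ gives $q=2,3,4,5$, with $d=7,8,7,4$. All of these are covered by (b).

{\em The case $(n,f)=(2,1)$.} Here $q\le9$. We have $d=7$ for $q=2,8$ and $d=0$ for $q=9$, and $q=4$ is excluded. So $q\in\{3,5,7\}$. Take the common inflexion $O$ as the origin of both cubics. Since $O$ is exterior, Proposition~\ref{p:cayley} shows that the exterior points form a subgroup of order $2$ in each. The group of rational points is non-cyclic exactly when the tangents at the interior points contain $O$. So the two groups are both cyclic or both non-cyclic.

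Suppose that they are cyclic. There is only one elliptic curve with this group. For $q=5,7$ this follows from (E1), because its endomorphism ring must be $\cO(-16)$ or $\cO(-12)$ respectively. For $q=3$ there are two curves with four points by (E2), and $y^2=x^3-x$ has a non-cyclic group. So some projectivity maps $\cC$ to $\cC'$ and fixes $O$. It respects the unique subgroups of order $2$, and Lemma~\ref{l:recover} applies.

Suppose that the groups are non-cyclic. The three points of order $2$ are collinear. Choose affine coordinates in which they lie on $y=0$, the tangent at $O$ is at infinity, and the lines through $O$ are vertical. The cubics are then $y^2=g(x)$ and $y^2=c\,g(x)$, where $g$ has three distinct roots in $\bF_q$. If $q>3$, then $g$ and $cg$ both take a non-square value at any other element of $\bF_q$, so $c$ is a square. If $q=3$, place the affine exterior point at $x=0$. Then $g=\pm(x^3-x)$, and $x\mapsto-x$ changes the sign of $c$, so again we may assume that $c$ is a square. Rescaling $y$ now maps $\cC$ to $\cC'$ and fixes the exterior points, and Lemma~\ref{l:recover} applies.

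{\em The case $(n,f)=(3,0)$.} Here $3\le q\le11$. We have $d=8$ for $q=3,11$, and $q=4,9$ are excluded. So $q\in\{5,7,8\}$. We may assume that $\cC\ne\cC'$. By Lemma~\ref{l:six}, the cubics are given by \eqref{eq:six} with $\mu=1$ and $\mu=-\lambda$. So $\lambda\ne-1$, and neither $\lambda$ nor $\lambda^{-1}$ lies in $W$. Now $W$ contains the following elements.
\begin{itemize}
\item For $q=5$, the triple $(a,b,c)=(1,1,1)$ gives $3$.
\item For $q=7$, the triples $(1,2,4)$ and $(3,3,4)$ give $2$ and $3$.
\item For $q=8$, with $\theta^3=\theta+1$, the triple $(\theta,\theta,\theta^{-2})$ gives $\theta^3$. Its conjugates are $\theta^5$ and $\theta^6$.
\end{itemize}
In each case these elements and their inverses exhaust $\bF_q\setminus\{0,\pm1\}$. Hence $\lambda=1$. Interchanging $\alpha$ and $\beta$ then maps $\cC$ to $\cC'$ and permutes the exterior points, and Lemma~\ref{l:recover} applies.
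\end{Prf}

\begin{Prf}[Proof of Theorem~\ref{thm:arr}]
The descriptions in Table~\ref{t:lines} are invariant under $\PGaL(3,q)$, so the conditions in (i) and (ii) are necessary. Given a type-preserving collineation, we may apply a field automorphism to $\pi'$ and assume that it is a projectivity. Proposition~\ref{p:arr} and Lemma~\ref{l:conj} then give (i), and also (ii) for $q\notin\{4,9\}$.

It remains to show that (ii) fails for $q=4$ and $q=9$. By Table~\ref{t:lines}, a projectivity between smooth nets is type-preserving if it respects the exterior points, the interior points and the lines of type $o_{16}$.

Let $q=4$ and $\pi\in\Pi(2,1)$. With the inflexion $O$ as origin, the rational points of $\cC$ form a cyclic group $\{O,P,2P,-P\}$, and $\pm P$ are the interior points. The points $P$, $-P$, $2P$ form a triangle. The unique line of type $o_{16}$ contains no vertex, and meets the side joining $P$ and $-P$ in $O$. All such configurations are projectively equivalent. So any two nets in $\Pi(2,1)$ are related by a type-preserving projectivity, although there are two orbits by Lemma~\ref{l:conj}.

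Let $q=9$ and $\pi\in\Pi(3,0)$, and let $\theta^2=-1$. The triples
\[
(1,1,1),\quad(1,\theta,-\theta),\quad(1,\theta+1,\theta-1),\quad(-\theta,1-\theta,1-\theta)
\]
show that $W$ contains $-1$, $1$, $1+\theta$ and $-1-\theta$. Together with their conjugates, these are all non-zero elements other than $\pm\theta$. Lemma~\ref{l:six} therefore gives $\lambda=\pm\theta$. The conjugate net has the same configuration of points, with $\lambda$ replaced by $\lambda^3=\lambda^{-1}$. Interchanging $\alpha$ and $\beta$ maps one configuration to the other, and there are no lines of type $o_{16}$. So $\pi$ and its conjugate are related by a type-preserving projectivity. They are inequivalent by Lemma~\ref{l:conj}.
\end{Prf}

\begin{thebibliography}{99}

\bibitem{AlLa1}
N.~Alnajjarine and M.~Lavrauw, ``A classification of planes intersecting the Veronese surface over finite fields of even order'', arXiv:2209.08354.

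\bibitem{AlLa2}
N.~Alnajjarine and M.~Lavrauw, ``Nets of conics containing a double line in $\PG(2,q)$, $q$ even'', arXiv:2509.03840.

\bibitem{AlLaPo}
N.~Alnajjarine, M.~Lavrauw and T.~Popiel, ``Solids in the space of the Veronese surface in even characteristic'', {\em Finite Fields Appl.} {\bf 83} (2022) 102068.

\bibitem{BhHo}
M.~Bhargava and W.~Ho, ``Coregular spaces and genus one curves'', {\em Camb. J. Math.} {\bf 4} (2016) 1--119.

\bibitem{Ca}
A.~D.~Campbell, ``Nets of conics in the Galois fields of order $2^n$'', {\em Bull. Amer. Math. Soc.} {\bf 34} (1928) 481--489.

\bibitem{Cox}
D.~A.~Cox, {\em Primes of the Form $x^2+ny^2$}, Wiley, New York, 1989.

\bibitem{Di}
L.~E.~Dickson, ``On families of quadratic forms in a general field'', {\em Quarterly J. Pure Appl. Math.} {\bf 45} (1908) 316--333.

\bibitem{Do}
I.~V.~Dolgachev, {\em Classical Algebraic Geometry: A Modern View}, Cambridge University Press, Cambridge, 2012.

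\bibitem{Hi}
J.~W.~P.~Hirschfeld, {\em Projective Geometries over Finite Fields}, second edition, Oxford University Press, Oxford, 1998.

\bibitem{LaPo}
M.~Lavrauw and T.~Popiel, ``The symmetric representation of lines in $\PG(\bF_q^3\otimes\bF_q^3)$'', {\em Discrete Math.} {\bf 343} (2020) 111775.

\bibitem{LaPoSh1}
M.~Lavrauw, T.~Popiel and J.~Sheekey, ``Nets of conics of rank one in $\PG(2,q)$, $q$ odd'', {\em J. Geom.} {\bf 111} (2020) 36.

\bibitem{LaPoSh2}
M.~Lavrauw, T.~Popiel and J.~Sheekey, ``Combinatorial invariants for nets of conics in $\PG(2,q)$'', {\em Des. Codes Cryptogr.} {\bf 90} (2022) 2021--2067. Numbering as in arXiv:2010.00177.

\bibitem{Sch}
R.~Schoof, ``Nonsingular plane cubic curves over finite fields'', {\em J. Combin. Theory Ser. A} {\bf 46} (1987) 183--211.

\bibitem{Wa}
C.~T.~C.~Wall, ``Nets of conics'', {\em Math. Proc. Cambridge Philos. Soc.} {\bf 81} (1977) 351--364.

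\bibitem{Wat}
W.~C.~Waterhouse, ``Abelian varieties over finite fields'', {\em Ann. Sci. \'Ecole Norm. Sup. (4)} {\bf 2} (1969) 521--560.

\bibitem{Wi}
A.~H.~Wilson, ``The canonical types of nets of modular conics'', {\em Amer. J. Math.} {\bf 36} (1914) 187--210.

\end{thebibliography}
\end{document}
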